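\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\G}{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{step}[theorem]{Step}

\begin{document}

\title[Elliptic systems without variational structure]{Symmetry and optimal existence results for elliptic systems without variational structure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider elliptic systems with locally Lipschitz power nonlinearities and any number of equations. We prove that if the Dirichlet problem has a positive solution in a ball, then it has one, with a priori bounds, in every bounded domain which is symmetric and convex in the $n$ coordinate directions. No variational structure is required. The proof rests on decay estimates and on a radial symmetry theorem for entire solutions whose energy may be infinite.
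\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec1}

This paper concerns positive solutions of the Schr\"odinger system
\begin{equation}\label{Eq1}
\left\{\begin{aligned}&-\Delta u=u^rv^p\\&-\Delta v=u^qv^s\end{aligned}\right.
\end{equation}
in $\R^n$ and in bounded domains. More generally, we consider the systems
\begin{equation}\label{Eq2}
-\Delta u_k=\lambda_kf_k(u),\quad f_k(u):=\prod_{l=1}^mu_l^{p_{kl}},\quad k=1,\dotsc,m,
\end{equation}
where $m\ge1$ and $\lambda\in\Lambda:=[0,\infty)^m\backslash\{0\}$, together with the Dirichlet problem
\begin{equation}\label{Eq3}
\left\{\begin{aligned}&-\Delta u_k=f_k(u)&&\text{in }\Omega\\&u_k=0&&\text{on }\partial\Omega\end{aligned}\right.\qquad k=1,\dotsc,m.
\end{equation}
Solutions are classical, solutions of \eqref{Eq3} are continuous in $\overline\Omega$, and a solution is positive if all its components are. We write $P:=(p_{kl})$ and assume that
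\begin{equation}\label{Eq4}
n\ge3,\quad p_{kl}\in\{0\}\cup[1,\infty),\quad\text{and}\quad\det(P-I)\ne0.
\end{equation}
The second condition says that the nonlinearities are locally Lipschitz in $[0,\infty)^m$. The third one allows positive coefficients $\lambda_k$ to be absorbed by multiplying the components by constants. For \eqref{Eq1}, it reads $pq\ne(r-1)(s-1)$.

\smallskip
A basic question is to find the exponents for which \eqref{Eq3} has a positive solution. The blow-up method of Gidas and Spruck~\cite{GS} relates this question to the nonexistence of entire solutions. In case $r=s=0$, the system \eqref{Eq1} is Hamiltonian and the threshold is the critical hyperbola. Cl\'ement, de Figueiredo, and Mitidieri~\cite{CdFM} obtained existence below this hyperbola in convex domains. The corresponding Liouville theorem, proved by Souplet~\cite{Sou} for $n=4$, has recently been announced in all dimensions~\cite{OAI} (see Guo, Hu, Peng, and Yuan~\cite{GHPY} for the critical case). In case $p+r=q+s$, Quittner and Souplet~\cite{QS2} reduced \eqref{Eq1} to a single equation for a large range of exponents.

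\smallskip
In general, \eqref{Eq1} is not variational and has no Pohozaev identity. Liouville theorems and a priori bounds are known under sufficient conditions of two main types. The first type comes from the nonexistence of supersolutions or from bootstrap arguments (see for instance Quittner and Souplet~\cite{QS1}). The second comes from the method of moving spheres and requires $p+r,q+s\le(n+2)/(n-2)$ (see Reichel and Zou~\cite{RZ} and Zou~\cite{Zou2}). More is known about radial solutions, which can be studied by dynamical methods (see Bidaut-V\'eron and Giacomini~\cite{BVG} and Cl\'ement, Fleckinger, Mitidieri, and de Th\'elin~\cite{CFMT}). It is therefore natural to ask whether the radial theory also decides existence in other domains.

\smallskip
A step in this direction is due to V\'etois~\cite{Vet}. Extending work of Liu and Ma~\cite{LM}, he obtained sharp decay estimates for finite energy solutions of \eqref{Eq1} and, in a large range of exponents, their radial symmetry when they are positive. However, blow-up limits need not have finite energy. They may decay only at the self-similar rate, and moving planes cannot in general be started at infinity for such solutions.

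\smallskip
We say that a set $\Omega\subset\R^n$ is {\it Steiner symmetric} if $y\in\Omega$ whenever $x\in\Omega$ and $|y_i|\le|x_i|$ for all $i$. Examples are ellipsoids, boxes, cylinders, and many nonconvex domains. A function on such a set is {\it Steiner symmetric} if it is even in each variable $x_i$ and nonincreasing in $|x_i|$. Our main result answers the above question for these domains:

\begin{theorem}\label{Th1}
Assume that \eqref{Eq4} holds true. Then the following statements are equivalent:
\begin{enumerate}
\item[(i)] \eqref{Eq3} has a positive solution in the unit ball of $\R^n$.
\item[(ii)] For every $\lambda\in\Lambda$, \eqref{Eq2} has no positive radial solution in $\R^n$.
\item[(iii)] For every $\lambda\in\Lambda$, \eqref{Eq2} has no positive Steiner symmetric solution in $\R^n$.
\item[(iv)] \eqref{Eq3} has a positive solution in every bounded Steiner symmetric domain $\Omega\subset\R^n$.
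\end{enumerate}
When they hold true, for every $\Omega$ as in {\rm(iv)} there exists $C>0$ such that every positive solution of \eqref{Eq3} satisfies $C^{-1}\le\max_\Omega u_k\le C$ for all $k$.
\end{theorem}

The equivalence of (i) and (ii) is a statement about ordinary differential equations, of a known type (see~\cite{BVG}). The point of the theorem is that these conditions imply (iii), (iv), and the a priori bounds. This covers the whole range in which the ball has a solution, although the boundary of this range is not given by an explicit formula in general. For \eqref{Eq1}, we obtain the following result:

\begin{corollary}\label{Cor}
Assume that $n\ge3$, $p,q\ge1$, $r,s\in\{0\}\cup[1,\infty)$, and $pq\ne(r-1)(s-1)$. Then the Dirichlet problem for \eqref{Eq1} has a positive solution in every bounded Steiner symmetric domain if and only if $r,s<(n+2)/(n-2)$ and \eqref{Eq1} has no positive radial solution in $\R^n$. In particular, this is the case when
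\begin{equation}\label{Eq5}
n=3,\quad r=0,\quad s=1,\quad\text{and}\quad\frac3{p+1}+\frac2{q+1}>1.
\end{equation}
\end{corollary}

For instance, \eqref{Eq5} includes the system $-\Delta u=v^3$, $-\Delta v=u^6v$ in a cube of $\R^3$. This system has positive entire supersolutions and satisfies $q+s>5$, so that neither of the two types of conditions recalled above applies to it.

\smallskip
The main ingredient is the following symmetry result. It involves no upper bound on the exponents, no homogeneity, and no condition on the energy.

\begin{theorem}\label{Th2}
Let $n\ge3$. Let $F_1,\dotsc,F_m$ be finite sums of monomials in $u_1,\dotsc,u_m$ with nonnegative coefficients and exponents in $\{0\}\cup[1,\infty)$. Let $u$ be a positive Steiner symmetric solution of $-\Delta u=F(u)$ in $\R^n$ such that
\begin{equation}\label{Eq6}
-\Delta u_k(x)\le C_0\,(1+|x|)^{-2}u_k(x)\qquad\forall x\in\R^n,\ k=1,\dotsc,m
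\end{equation}
for some constant $C_0$. Then $u$ is radially symmetric.
\end{theorem}

For the equation $-\Delta u=u^p$ with $p>1$, \eqref{Eq6} is the self-similar bound $u=O(|x|^{-2/(p-1)})$. Radial symmetry under this bound was studied by Zou~\cite{Zou1} for $p<(n+1)/(n-3)$. Above this exponent, Dancer, Guo, and Wei~\cite{DGW} found nonradial singular solutions with the same decay. To our knowledge, Theorem~\ref{Th2} is new even for this equation.

\smallskip
Solutions which are independent of one variable show that \eqref{Eq6} cannot simply be omitted. The next result shows that it is automatic when the system is subcritical in dimension $n-1$:

\begin{theorem}\label{Th3}
Assume that \eqref{Eq4} holds true. Assume moreover that either $n=3$ or \eqref{Eq3} has a positive solution in the unit ball of $\R^{n-1}$. Then for every $\lambda\in\Lambda$, every positive Steiner symmetric solution of \eqref{Eq2} in $\R^n$ satisfies \eqref{Eq6} and is radially symmetric.
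\end{theorem}

We stress what is not proved here. We do not obtain a Liouville theorem for solutions without symmetry, hence we do not treat arbitrary domains. Exponents in $(0,1)$ are not covered. When (i) fails, we do not prove nonexistence in domains other than balls.

\smallskip
We prove Theorem~\ref{Th2} in Section~\ref{Sec2}. Instead of moving planes, we compare the functions $-\partial_iu/x_i$ with each other. The convexity of the powers gives a sign to the mixed derivatives $\partial_i\partial_ju$, and this sign yields a strict improvement of any bound greater than $1$ on the ratios of these functions. The sign of a mixed derivative was used earlier, to prove a stability result, by Cabr\'e~\cite{Cab}. In Section~\ref{Sec3}, we compare radial solutions in different dimensions by a monotone ratio argument of the kind used in total positivity (see Karlin~\cite{Kar}). In Section~\ref{Sec4}, we obtain \eqref{Eq6} by induction on the dimension, with the help of the doubling lemma of Pol\'a\v{c}ik, Quittner, and Souplet~\cite{PQS}. We treat the Dirichlet problem in Section~\ref{Sec5}.

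\section{Symmetry results}\label{Sec2}

We write $\jx:=1+|x|$. Inequalities between vectors are understood componentwise. The letters $C$ and $c$ denote positive constants independent of $x$.

\smallskip
We say that a continuous function $w\ge0$ in $\R^N$, $N\ge3$, is {\it moderate} if $w(x)\le Cw(y)$ whenever $\jx/2\le\langle y\rangle\le2\jx$. By a chain argument, it suffices to have $\sup w\le C\inf w$ on all the balls $B(x,\delta\jx)$ for some fixed $\delta>0$. Sums and products of moderate functions are moderate, and so are real powers of positive moderate functions.

\begin{lemma}\label{Lem1}
Let $V_{kl}$, $\sigma_k$, and $w_k>0$, $1\le k,l\le m$, be moderate functions in $\R^N$ such that $V_{kl}w_l\le C\jx^{-2}w_k$. Let $z\ge0$ be a solution of $-\Delta z=Vz+\sigma$ in $\R^N$. Then each $z_k$ is moderate and $|\nabla z_k|\le C\jx^{-1}z_k$.
\end{lemma}

\begin{proof}
We fix $x_0$, rescale $B(x_0,\langle x_0\rangle/2)$ to the unit ball $B_1$, and divide $z_k$ by $w_k(x_0)$. This gives a system of the same form in $B_1$ in which $0\le V_{kl}\le C$, and each $V_{kl}$ and each $\sigma_k$ satisfies $\sup\le C\inf$. We show by induction on $m$ that, for such systems, each $z_k$ satisfies $\sup\le C\inf$ in a ball $B_\delta$ with $\delta=\delta(m)$.

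The sums $S:=\sum z_k$ and $\tau:=\sum\sigma_k$ satisfy $-\Delta S=hS+\tau$ with $0\le h\le C$. The maximum principle gives $2NS\ge(1-|x|^2)\inf\tau$. By the Harnack inequality (see \cite[Theorems~8.17 and~8.18]{GT}), we obtain
$$\sup_{B_{1/2}}S\le C\Big(\inf_{B_{1/2}}S+\sup_{B_1}\tau\Big)\le C\inf_{B_{1/2}}S.$$
For some $k$, the mean of $z_k$ over $B_{1/8}$ is at least $m^{-1}\inf_{B_{1/2}}S$. Since $z_k$ is nonnegative and superharmonic, the mean value inequality on the balls $B(x,1/4)$ gives $cS\le z_k\le S$ in $B_{1/8}$. If $m>1$, we include the terms $V_{lk}z_k$ in the sources of the other equations and apply the induction hypothesis in $B_{1/8}$. All constants are independent of $x_0$, hence the functions $z_k$ are moderate.

It follows that $-\Delta z_k$ is moderate. Comparison with a quadratic function, as above, gives $-\Delta z_k\le C\jx^{-2}z_k$. The bound on $\nabla z_k$ then follows from interior gradient estimates.
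\end{proof}

\begin{lemma}\label{Lem2}
Let $g$ be moderate and $z\ge0$ be such that $-\Delta z\ge g$ in $\R^N$. Then for every unit vector $e$,
$$z(x)\ge c\int_0^\infty g(te)\,\frac{t^{N-1}}{(\jx+t)^{N-2}}\,dt\qquad\forall x\in\R^N.$$
\end{lemma}

\begin{proof}
By comparison with Green potentials in large balls, $z$ is bounded from below by the Newtonian potential of $g$. It remains to use $|x-y|\le\jx+|y|$ and $g(y)\ge c\,g(|y|e)$.
\end{proof}

For smooth functions in $\R^n$ which are even in the relevant variables, and for $i\ne j$, we define
$$D_i:=-\frac1{x_i}\,\partial_i,\quad\Delta_i:=\Delta-2D_i,\quad\text{and}\quad\Delta_{ij}:=\Delta-2D_i-2D_j.$$
The operator $D_i$ preserves smoothness and evenness, and
\begin{equation}\label{Eq7}
D_i\Delta=\Delta_iD_i\quad\text{and}\quad D_j\Delta_i=\Delta_{ij}D_j.
\end{equation}
If we replace $x_i$ by the norm of a vector of $\R^3$, then a smooth function which is even in $x_i$ becomes a smooth function in $\R^{n+2}$, and $\Delta_i$ becomes the Laplacian. In the same way, $\Delta_{ij}$ is the Laplacian of $\R^{n+4}$. These liftings preserve $|x|$ and the length of gradients. We can therefore apply Lemmas~\ref{Lem1} and~\ref{Lem2} to $\Delta_i$ with $N=n+2$ and to $\Delta_{ij}$ with $N=n+4$.

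\smallskip
We now fix a solution $u$ as in Theorem~\ref{Th2}. It is smooth, since it is positive. If $F_k\equiv0$, then $u_k$ is constant and we absorb it into the coefficients. Hence we may assume that $g_k:=F_k(u)>0$ for all $k$. We define
$$V_{kl}:=\partial_lF_k(u)\quad\text{and}\quad a^i:=D_iu\ge0.$$
Since no exponent lies in $(0,1)$, the first and second derivatives of $F_k$ are sums of monomials with nonnegative coefficients. By \eqref{Eq7},
\begin{equation}\label{Eq8}
-\Delta_ia^i=D_ig=Va^i.
\end{equation}

Our first step is the following:

\begin{step}\label{St1}
The functions $a^i_k$ are positive and moderate, they tend to $0$ at infinity, and
\begin{equation}\label{Eq9}
|\nabla a^i_k|\le C\jx^{-1}a^i_k\quad\text{and}\quad a^i_k\le Ca^j_k\qquad\forall i,j,k.
\end{equation}
\end{step}

\begin{proof}[Proof of Step~\ref{St1}]
By \eqref{Eq6} and the Harnack inequality, the functions $u_k$ are moderate. Hence so are $g_k$, $V_{kl}$, and $\partial_l\partial_{l'}F_k(u)$. Moreover,
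\begin{equation}\label{Eq10}
V_{kl}u_l\le Cg_k\le C\jx^{-2}u_k.
\end{equation}
In particular, $g_k\to0$ at infinity, since $u_k\le u_k(0)$. By applying Lemma~\ref{Lem1} to \eqref{Eq8}, we obtain that $a^i_k$ and $D_ig_k$ are moderate and that the first estimate in \eqref{Eq9} holds true.

We let $R:=\jx$ and $H_k(x):=R^{-n}\int_{B(0,R)}g_k\,dy$. The divergence theorem gives
$$R^nH_k(x)=\frac1R\sum_{j=1}^n\int_{\partial B(0,R)}y_j^2\,a^j_k(y)\,d\sigma(y)\ge cR^na^i_k(x).$$
On the other hand, we have $t\,D_ig_k(te_i)=-\frac d{dt}g_k(te_i)$. By applying Lemma~\ref{Lem2} to \eqref{Eq8} with $e=e_i$ and integrating by parts, we obtain
\begin{align*}
a^i_k(x)&\ge-c\int_0^\infty\frac{d}{dt}\big[g_k(te_i)\big]\Big(\frac t{R+t}\Big)^ndt=c\int_0^\infty g_k(te_i)\,\frac{nRt^{n-1}}{(R+t)^{n+1}}\,dt\\
&\ge cR^{-n}\int_0^Rg_k(te_i)\,t^{n-1}dt\ge cH_k(x).
\end{align*}
Thus $cH_k\le a^i_k\le CH_k$ for all $i$. Since $H_k$ is positive and tends to $0$ at infinity, this proves Step~\ref{St1}.
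\end{proof}

From now on, we fix $i\ne j$ and we define $b:=D_iD_ju=D_ja^i=D_ia^j$.

\begin{step}\label{St2}
The functions $b_k$ are nonnegative and moderate.
\end{step}

\begin{proof}[Proof of Step~\ref{St2}]
We define
$$\kappa:=\sup\big\{\partial_ja^i_k(x)/a^i_k(x):\ x_j\ge0,\ 1\le k\le m\big\}$$
and we assume by contradiction that $\kappa>0$. The quotients vanish on $\{x_j=0\}$ and tend to $0$ at infinity by \eqref{Eq9}. Hence the supremum is attained for some index $k$ at a point where $x_j>0$. The function $z:=\kappa a^i-\partial_ja^i$ is nonnegative in $\{x_j\ge0\}$. In this set, we also have
$$\partial_jV_{kl}=\sum_{l'}\partial_l\partial_{l'}F_k(u)\,\partial_ju_{l'}\le0.$$
Since $\partial_j$ commutes with $\Delta_i$, it follows from \eqref{Eq8} that
$$-\Delta_iz=Vz-(\partial_jV)\,a^i\ge0\quad\text{in }\{x_j>0\}.$$
After lifting, $z_k$ is thus a nonnegative superharmonic function in a half-space of $\R^{n+2}$ which vanishes at an interior point. Hence it vanishes identically. This is impossible since $z_k=\kappa a^i_k>0$ on $\{x_j=0\}$. Therefore $\kappa\le0$, that is, $b\ge0$.

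By \eqref{Eq7} and \eqref{Eq8}, we have
$$-\Delta_{ij}b=Vb+\sigma,\quad\text{where}\quad\sigma_k:=\sum_{l,l'}\partial_l\partial_{l'}F_k(u)\,a^i_l\,a^j_{l'}.$$
The functions $\sigma_k$ are moderate by Step~\ref{St1}. Lemma~\ref{Lem1} and \eqref{Eq10} then show that the functions $b_k$ are moderate.
\end{proof}

The last step in the proof of Theorem~\ref{Th2} is the following:

\begin{step}\label{St3}
$a^i\le a^j$ in $\R^n$.
\end{step}

\begin{proof}[Proof of Step~\ref{St3}]
By \eqref{Eq9}, the number
$$\theta:=\sup\big\{a^i_k(x)/a^j_k(x):\ x\in\R^n,\ 1\le k\le m\big\}$$
is finite. We assume by contradiction that $\theta>1$ and we define $z:=\theta a^j-a^i\ge0$. Since $\Delta_{ij}=\Delta_i-2D_j=\Delta_j-2D_i$, it follows from \eqref{Eq8} that
$$-\Delta_{ij}a^i=Va^i+2b\quad\text{and}\quad-\Delta_{ij}a^j=Va^j+2b.$$
The same term $2b$ appears in both equations, so that
$$-\Delta_{ij}z=Vz+2(\theta-1)\,b\ge2(\theta-1)\,b.$$
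We apply Lemma~\ref{Lem2} with $N=n+4$ and $e=e_i$, which is possible by Step~\ref{St2}. With $R:=\jx$, we have $t^{n+3}(R+t)^{-n-2}\ge ct$ for $t\ge R$. Moreover, $t\,b_k(te_i)=-\frac d{dt}a^j_k(te_i)$. By using Step~\ref{St1}, we obtain
$$z_k(x)\ge c\int_R^\infty t\,b_k(te_i)\,dt=c\,a^j_k(Re_i)\ge c'a^j_k(x)$$
for all $x$ and $k$, where $c'>0$. Thus $a^i\le(\theta-c')\,a^j$, which contradicts the definition of $\theta$.
\end{proof}

\begin{proof}[End of proof of Theorem~\ref{Th2}]
Since $i$ and $j$ are arbitrary, Step~\ref{St3} gives $a^1=\dotsb=a^n$. Hence $\nabla u_k(x)=-a^1_k(x)\,x$ for all $x$ and $k$, and so $u$ is radially symmetric.
\end{proof}

\section{Radial solutions}\label{Sec3}

We use the following standard consequence of the moving plane method for cooperative systems (see Troy~\cite{Tro}, Berestycki and Nirenberg~\cite{BN}, and, for systems in nonsmooth domains, de Figueiredo~\cite{deF}).

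\begin{lemma}\label{Lem3}
Let $\Omega$ be a bounded domain which is symmetric about $\{x_1=0\}$ and convex in the direction $x_1$. Let $h\in C^1([0,\infty)^m,\R^m)$ be such that $\partial_lh_k\ge0$ for $k\ne l$. If $w\in C^2(\Omega)\cap C(\overline\Omega)$ is a positive solution of $-\Delta w=h(w)$ in $\Omega$ with $w=0$ on $\partial\Omega$, then $w$ is even in $x_1$ and nonincreasing in $|x_1|$. In particular, $w$ is radial when $\Omega$ is a ball centered at $0$.
\end{lemma}

The purpose of this section is to prove the following result:

\begin{lemma}\label{Lem4}
Assume that \eqref{Eq3} has a positive solution $U$ in the unit ball of $\R^n$. Then for every $d\in\{1,\dotsc,n\}$ and $\lambda\in\Lambda$, \eqref{Eq2} has no positive radial solution in $\R^d$.
\end{lemma}

By Lemma~\ref{Lem3}, $U$ is a function of $\rho=|x|$. We define
$$G_k:=f_k(U),\quad\xi_k(\rho):=-\frac{\rho\,G_k'(\rho)}{G_k(\rho)},\quad\text{and}\quad I_d[h](\rho):=\int_0^1\tau^{d-1}h(\rho\tau)\,d\tau,$$
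so that $U_k'=-\rho\,I_n[G_k]<0$ in $(0,1]$.

\smallskip
Let $u$ be a positive radial solution of \eqref{Eq2} in the ball of radius $R_0\in(0,\infty]$ of $\R^d$, where $d\le n$. For $R\in[0,R_0)$, we let $u^R(\rho):=u(R\rho)$ and
\begin{equation}\label{Eq11}
Q_k(R,\rho):=\frac{(u^R_k)'(\rho)}{U_k'(\rho)}\cdot\frac{U_k(\rho)}{u^R_k(\rho)}=R^2\lambda_k\,\frac{I_d[f_k(u^R)](\rho)}{I_n[G_k](\rho)}\cdot\frac{U_k(\rho)}{u^R_k(\rho)}\,.
\end{equation}
The last expression is continuous in $[0,R_0)\times[0,1]$.

\begin{step}\label{St4}
Assume that either $d=n$ or all the functions $\xi_k$ are nondecreasing in $(0,1)$. Then $Q_k<1$ in $[0,R_0)\times[0,1]$ for all $k$.
\end{step}

\begin{proof}[Proof of Step~\ref{St4}]
The function $\Theta(R):=\max_{k,\rho}Q_k(R,\rho)$ is continuous and $\Theta(0)=0$. We assume by contradiction that $\Theta(R)=1$ for some $R<R_0$, and we write $w:=u^R$ and $g_k:=f_k(w)$. The inequalities $Q_l(R,\cdot)\le1$ mean that the quotients $w_l/U_l$ are nondecreasing in $[0,1)$. Hence so are the quotients $g_k/G_k$.

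For any positive function $h$, we have $\rho\,(\ln I_d[h])'=h/I_d[h]-d$. Since $g_k(\rho\tau)/g_k(\rho)\le G_k(\rho\tau)/G_k(\rho)$ for $\tau\in[0,1]$, it follows that
$$\rho\,(\ln I_d[g_k])'\ge\rho\,(\ln I_d[G_k])'=-\frac{\int_0^1\xi_k(\rho\tau)\,\tau^{d-1}G_k(\rho\tau)\,d\tau}{\int_0^1\tau^{d-1}G_k(\rho\tau)\,d\tau}\ge\rho\,(\ln I_n[G_k])'.$$
The last inequality is an equality if $d=n$. Otherwise it follows from Chebyshev's inequality, since $\xi_k(\rho\tau)$ and $\tau^{n-d}$ are both nondecreasing in $\tau$. Therefore $w_k'/U_k'=R^2\lambda_kI_d[g_k]/I_n[G_k]$ is nondecreasing, and
$$w_k(\rho)-w_k(1)=\int_\rho^1\frac{w_k'(t)}{U_k'(t)}\,\big(-U_k'(t)\big)\,dt\ge\frac{w_k'(\rho)}{U_k'(\rho)}\,U_k(\rho).$$
After dividing by $w_k(\rho)\le w_k(0)$, we obtain $Q_k(R,\rho)\le1-w_k(1)/w_k(0)$ for all $k$ and $\rho$. Since $w_k(1)>0$, this contradicts $\Theta(R)=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem4}]
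We first apply Step~\ref{St4} with $d=n$, $u=U$, and $R_0=1$. This gives
$$-\frac{R\rho\,U_l'(R\rho)}{U_l(R\rho)}\le-\frac{\rho\,U_l'(\rho)}{U_l(\rho)}\qquad\forall R,\rho\in(0,1).$$
Hence the functions $-\rho U_l'/U_l$ are nondecreasing, and so are the functions $\xi_k=\sum_lp_{kl}\,(-\rho U_l'/U_l)$. Step~\ref{St4} thus applies for every $d\le n$. If $u$ were a positive radial solution in the whole of $\R^d$, we would obtain $Q_k(R,0)<1$ for all $R>0$. However, by \eqref{Eq11}, $Q_k(R,0)$ is a positive multiple of $R^2$ whenever $\lambda_k>0$. This is a contradiction.
\end{proof}

\section{Decay estimates}\label{Sec4}

For $d\ge1$, we denote by $(L_d)$ the statement that, for every $\lambda\in\Lambda$, \eqref{Eq2} has no positive Steiner symmetric solution in $\R^d$. It is true for $d\le2$, since positive superharmonic functions are then constant.

\begin{lemma}\label{Lem5}
Let $d\ge3$ and assume that $(L_{d-1})$ holds true. Then every positive Steiner symmetric solution of \eqref{Eq2} in $\R^d$ satisfies \eqref{Eq6}.
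\end{lemma}

For a positive solution $w$ of \eqref{Eq2}, we define
$$A_k[w]:=-\Delta w_k/w_k=\lambda_kf_k(w)/w_k\quad\text{and}\quad M[w]:=\max_kA_k[w]>0.$$
For $y\in\R^d$ and $\ell>0$, the functions $w_k(y+\ell x)/w_k(y)$ solve \eqref{Eq2} with the coefficients $\ell^2A_k[w](y)$ in place of $\lambda_k$. We also use the following compactness property. Consider a sequence of positive solutions, with variable coefficients $\lambda$, in balls exhausting $\R^d$. Assume that all their components are equal to $1$ at the origin and that $M\le4$. By the Harnack inequality and elliptic estimates, a subsequence converges in $C^2_{\rm loc}(\R^d)$ to a positive solution with the limiting coefficients.

\smallskip
To prove Lemma~\ref{Lem5}, we assume by contradiction that $u$ is a positive Steiner symmetric solution for which $|x|^2M[u](x)$ is unbounded.

\begin{step}\label{St5}
There exist $\lambda\in\Lambda$, a nonempty set $J\subset\{1,\dotsc,d\}$, and a positive solution $w$ of \eqref{Eq2} in $\R^d$ with $M[w]\le4$, which is nonincreasing in $x_i\in\R$ for $i\in J$ and Steiner symmetric in the other variables.
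\end{step}

\begin{proof}[Proof of Step~\ref{St5}]
We apply the doubling lemma \cite[Lemma~5.1]{PQS} to $M[u]^{1/2}$ in $\R^d\backslash\{0\}$. It provides points $y^\nu$, $\nu\ge1$, such that, with $\ell_\nu:=M[u](y^\nu)^{-1/2}$,
$$|y^\nu|>2\nu\ell_\nu\quad\text{and}\quad M[u]\le4\ell_\nu^{-2}\ \text{ in }B(y^\nu,\nu\ell_\nu).$$
By symmetry, we may assume that the coordinates of $y^\nu$ are nonnegative. Up to a subsequence, the functions $u_k(y^\nu+\ell_\nu x)/u_k(y^\nu)$ converge to a positive solution $w$ with $M[w]\le4$ and $\max_k\lambda_k=1$, and $y^\nu_i/\ell_\nu\to t_i\in[0,\infty]$ for all $i$. The set $J:=\{i:\,t_i=\infty\}$ is nonempty, and $w$ is nonincreasing in $x_i$ for $i\in J$. For $i\notin J$, $w$ is symmetric about $\{x_i=-t_i\}$ and nonincreasing in $|x_i+t_i|$. We conclude by translating these variables.
\end{proof}

We let $e:=\sum_{i\in J}e_i$, so that the functions $t\mapsto w_k(-te)$ are nondecreasing.

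\begin{step}\label{St6}
We have $M[w](-te)\ge c$ and $w_k(-te)\le C(1+t)^d$ for all $t\ge0$ and all $k$.
\end{step}

\begin{proof}[Proof of Step~\ref{St6}]
We let $K:=\{k:\,\lambda_k>0\}\ne\emptyset$. For $k\notin K$, the function $w_k$ is constant. For $k\in K$, there exists $l\in K$ such that $p_{kl}\ge1$. Indeed, otherwise $-\Delta w_k$ would be a positive constant, which is impossible for a positive function in $\R^d$. Hence there exist distinct indices $k_1,\dotsc,k_\beta\in K$ such that $p_{k_\alpha k_{\alpha+1}}\ge1$ for $\alpha=1,\dotsc,\beta$, where $k_{\beta+1}:=k_1$. The product
$$\Pi:=\prod_{\alpha=1}^\beta A_{k_\alpha}[w]=\prod_{\alpha=1}^\beta\lambda_{k_\alpha}\frac{f_{k_\alpha}(w)}{w_{k_{\alpha+1}}}$$
is a monomial in $w$ with nonnegative exponents. It follows that $M[w](-te)^\beta\ge\Pi(-te)\ge\Pi(0)>0$.

Since $M[w]\le4$, the Harnack inequality and the mean value inequality give
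$$w_k(-te)\le C\int_{B(-te,1)}w_k\,dx\le C\int_{B(0,1+t|e|)}w_k\,dx\le C(1+t)^dw_k(0).\qedhere$$
\end{proof}

\begin{proof}[End of proof of Lemma~\ref{Lem5}]
By Step~\ref{St6}, the nondecreasing function $\psi(t):=\sum_k\ln w_k(-te)$ is $O(\ln t)$ at infinity. Hence there exist $t_\nu\to\infty$ such that $\psi'(t_\nu)\to0$. Up to a subsequence, the functions $w_k(x-t_\nu e)/w_k(-t_\nu e)$ converge to a positive solution $\widetilde w$ of \eqref{Eq2} with coefficients $\widetilde\lambda_k=\lim A_k[w](-t_\nu e)$. By Step~\ref{St6}, we have $\widetilde\lambda\in\Lambda$.

The function $\widetilde w$ has the same symmetry and monotonicity properties as $w$. For $i\in J$, the functions $-\partial_i\widetilde w_k$ are nonnegative, and they are superharmonic, as we see by differentiating the system. They vanish at $0$ since $\psi'(t_\nu)\to0$. Hence they vanish identically. Thus $\widetilde w$ is Steiner symmetric and independent of at least one variable, in contradiction with $(L_{d-1})$.
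\end{proof}

We can now prove the Liouville theorem:

\begin{lemma}\label{Lem6}
If \eqref{Eq3} has a positive solution in the unit ball of $\R^n$, then $(L_d)$ holds true for all $d\le n$.
\end{lemma}

\begin{proof}
We argue by induction, starting from $(L_2)$. Let $3\le d\le n$ and assume $(L_{d-1})$. A positive Steiner symmetric solution in $\R^d$ would satisfy \eqref{Eq6} by Lemma~\ref{Lem5}, hence it would be radial by Theorem~\ref{Th2}. This is excluded by Lemma~\ref{Lem4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th3}]
The statement $(L_{n-1})$ holds true, either because $n=3$ or by Lemma~\ref{Lem6} in dimension $n-1$. We conclude by applying Lemma~\ref{Lem5} and Theorem~\ref{Th2}.
\end{proof}

\section{The Dirichlet problem}\label{Sec5}

In this section we prove Theorem~\ref{Th1} and Corollary~\ref{Cor}. We fix a bounded Steiner symmetric domain $\Omega\subset\R^n$. We assume that either (iii) holds true, or (ii) holds true and $\Omega$ is the unit ball.

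\smallskip
Every point of $\partial\Omega$ is the vertex of an orthant which does not meet $\Omega$. Hence every boundary point is regular, and the Green operator $\G$ of $\Omega$ maps $C(\overline\Omega)$ to functions in $C(\overline\Omega)$ which vanish on $\partial\Omega$. This operator is compact, by interior estimates and the bound $|\G h|\le\|h\|_\infty\,\G1$.

\smallskip
For $t\in(0,1]$, we consider the following problem, in which $u>0$ and $\lambda\in(0,\infty)^m$ are both unknown:
\begin{equation}\label{Eq12}
-\Delta u_k=\lambda_kf_k(u)\ \text{ in }\Omega,\quad u_k=1-t\ \text{ on }\partial\Omega,\quad u_k(0)=1.
\end{equation}
By applying Lemma~\ref{Lem3} to the functions $u_k-(1-t)$ in each coordinate direction, we obtain that every solution of \eqref{Eq12} is Steiner symmetric. In particular, $1-t\le u_k\le1$. When $\Omega$ is the unit ball, every solution is radial.

\begin{step}\label{St7}
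There exists $K_0$ such that $\max_k\lambda_k\le K_0$ for all $t\in(0,1]$ and all solutions of \eqref{Eq12}.
\end{step}

\begin{proof}[Proof of Step~\ref{St7}]
Otherwise there exist solutions $(u^\nu,\lambda^\nu)$ such that $\mu_\nu:=\max_k\lambda^\nu_k\to\infty$. The functions $u^\nu(x/\sqrt{\mu_\nu})$ take values in $(0,1]^m$ and solve \eqref{Eq2} with the coefficients $\lambda^\nu/\mu_\nu$ in domains which exhaust $\R^n$. By elliptic estimates, a subsequence converges in $C^2_{\rm loc}(\R^n)$ to a nonnegative solution $w$ of \eqref{Eq2} with $\max_k\lambda_k=1$. Each $w_k$ is superharmonic and $w_k(0)=1$, hence $w$ is positive. Moreover, $w$ is Steiner symmetric, and it is radial when $\Omega$ is the unit ball. This contradicts our assumption.
\end{proof}

\begin{step}\label{St8}
The problem \eqref{Eq12} has a solution for $t=1$.
\end{step}

\begin{proof}[Proof of Step~\ref{St8}]
For $u\in C(\overline\Omega)^m$, we write $|u|:=(|u_1|,\dotsc,|u_m|)$ and $\gamma_k(u):=\G[f_k(|u|)](0)$. For $\varepsilon>0$, we define
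$$\mathcal O:=\big\{u\in C(\overline\Omega)^m:\ \|u_k\|_\infty<2\text{ and }\gamma_k(u)>\varepsilon\text{ for all }k\big\}$$
and
$$T_t(u)_k:=1-t+t\,\frac{\G[f_k(|u|)]}{\gamma_k(u)}\qquad\forall t\in[0,1],\ u\in\overline{\mathcal O}.$$
This is a compact homotopy, and $T_0$ is constant, equal to $(1,\dotsc,1)$.

Let $u$ be a fixed point of $T_t$ with $t>0$. Each $u_k$ is nonnegative and superharmonic with $u_k(0)=1$, hence positive. Thus $u$ solves \eqref{Eq12} with $\lambda_k=t/\gamma_k(u)$. It follows that $\|u_k\|_\infty=1$ and, by Step~\ref{St7},
$$\gamma_k(u)\ge\max\big(t/K_0,\ (1-t)^{\sum_lp_{kl}}\,\G1(0)\big).$$
The right-hand side has a positive lower bound which is independent of $t$ and $\varepsilon$. For small $\varepsilon$, we therefore have $(1,\dotsc,1)\in\mathcal O$, and no map $T_t$ has a fixed point on $\partial\mathcal O$. The Leray--Schauder degree of $\mathrm{Id}-T_1$ in $\mathcal O$ is then equal to $1$, and so $T_1$ has a fixed point.
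\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1}]
Let $c_1,\dotsc,c_m>0$ and let $u$ be positive with $u_k(0)=1$ for all $k$. The functions $c_ku_k$ solve \eqref{Eq3} if and only if $u$ solves \eqref{Eq12} with $t=1$ and
\begin{equation}\label{Eq13}
(\ln\lambda_k)_k=(P-I)\,(\ln c_k)_k.
\end{equation}
Since $P-I$ is invertible, Step~\ref{St8} shows that (iii) implies (iv) and that (ii) implies (i). Lemma~\ref{Lem6} shows that (i) implies (iii). Clearly (iv) implies (i). Finally, (iii) implies (ii), since positive radial solutions are nonincreasing.

For the a priori bounds, we take a positive solution of \eqref{Eq3}, we let $c_k$ be the value of its $k$-th component at $0$, and we define $u$ and $\lambda$ as above. Then $c_k$ is the maximum of this component. We have $\lambda_k\le K_0$ by Step~\ref{St7}, and $1=u_k(0)\le\lambda_k\,\G1(0)$. The two-sided bounds on $c_k$ follow from \eqref{Eq13}.
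\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
We examine condition (ii). If $\lambda_1,\lambda_2>0$, then by \eqref{Eq13} the system \eqref{Eq2} is equivalent to \eqref{Eq1}. If $\lambda_1=0$, then $u$ is constant and a multiple of $v$ solves, after a dilation, the equation $-\Delta v=v^s$. It is classical that this equation has a positive radial solution in $\R^n$ if and only if $s\ge(n+2)/(n-2)$. The case $\lambda_2=0$ is similar. This proves the first assertion.

We now assume \eqref{Eq5} and we let $(u,v)$ be a positive radial solution of \eqref{Eq1} in $\R^3$. The functions $\rho u$ and $\rho v$ are positive and concave in $(0,\infty)$, hence nondecreasing. By integrating the equations, we obtain
$$\tfrac13\rho^2v^p\le-\rho u'\le u\quad\text{and}\quad\tfrac13\rho^2u^qv\le-\rho v'\le v.$$
In particular, $uv\le C\rho^{-2(p+q+1)/(pq)}$. We choose $\alpha<2/(q+1)$ and $\beta<3/(p+1)$ such that $\alpha+\beta=1$, and we define
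$$E:=\rho^3\Big(u'v'+\frac{v^{p+1}}{p+1}+\frac{u^{q+1}v}{q+1}\Big)+\rho^2\,(\alpha uv'+\beta vu').$$
A direct calculation gives
$$E'=\rho^2\Big(\frac3{p+1}-\beta\Big)v^{p+1}+\rho^2\Big(\frac{3+\rho v'/v}{q+1}-\alpha\Big)u^{q+1}v>0.$$
The inequality in \eqref{Eq5} reads $pq<p+2q+4$. It implies $pq<2(p+q+1)$ if $p\ge2$, and the latter inequality is obvious if $p<2$. Hence $|E|\le C\rho\,uv\to0$ as $\rho\to\infty$. Since $E(0)=0$, this is a contradiction, which completes the proof.
\end{proof}

\end{document}
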